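\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{known}{Theorem (Towsner)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ub}{ub}

\begin{document}

\title[Unconditional constants in the James space]
{A short proof of a $\sqrt{\log N}$ lower bound for
unconditional constants in the James space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_N$ be the span of the first $N$ unit vectors of the James space.
Towsner used proof mining to obtain an inverse Ackermannian lower bound on
the unconditional constant of every basis of $J_N$. We give a short,
elementary and self-contained proof of the stronger bound
$\frac1{45}\sqrt{\ln N}$. A separate construction shows that this is
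optimal up to a factor $O(\sqrt{\log\log N})$.
\end{abstract}

\maketitle

\section{Introduction}

The James space $J$ \cite{James} consists of the real null sequences
$x=(x_n)_{n\ge1}$ for which
\[
\|x\|^2=\frac12\sup\sum_{j=1}^k (x_{p_j}-x_{p_{j+1}})^2
\]
is finite. The supremum is over all $k$ and all $p_1<\dots<p_k$, with
$p_{k+1}=p_1$. We call $p_1,\dots,p_{k+1}$ a \emph{tour}. A tour enters a
given interval at most once and leaves it at most once. Let $e_n$ be the
unit vectors, $e_n^*$ the coordinate functionals, and
$J_N=\operatorname{span}(e_1,\dots,e_N)$.

The \emph{unconditional constant} of a basis $(\omega_i)$ of a
finite-dimensional space $X$ is the least $B$ such that
$\|\sum\eps_ic_i\omega_i\|\le B\|\sum c_i\omega_i\|$ for all scalars $c_i$
and signs $\eps_i=\pm1$. It is at least $1$. Its infimum over all bases is
denoted by $\ub(X)$.

\subsection*{Previous results}
It is classical that $J$ fails local unconditional structure, so that
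$\ub(J_N)$ is unbounded. The proof combines a theorem of Figiel, Johnson
and Tzafriri \cite{FJT} with the structure theory of Banach lattices
\cite{LT}; see \cite{FG} or \cite[\S2]{T1}. It passes to an
infinite-dimensional limit and gives no rate. Johnson \cite{Johnson}
offered it as an example of a result known only through ultraproducts. To
my knowledge, the only explicit lower bound so far is the following one.
Define $F_0(n)=n+1$, let $F_{k+1}(n)$ be the result of applying $F_k$ to
$n$ a total of $n$ times, and put $F_\omega(n)=F_n(n)$.

\begin{known}[{\cite[\S4.4]{T1}}]
If $N\ge F_\omega(2^{29}B^4+5)$, then every basis of $J_N$ has
unconditional constant greater than $B$.
\end{known}

Its proof rests on a metastable theorem about exchanging limits in $L_1$,
which is proved in a separate paper \cite{T2}.

\subsection*{What is new}
We prove a stronger statement by a much shorter argument.

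\begin{theorem}\label{main}
Let $X$ be a finite-dimensional space with $J_N\subseteq X\subseteq J$.
If $X$ has a basis with unconditional constant $B$, then
\[
\ln N<2000B^2 .
\]
In particular, $\ub(J_N)\ge\frac1{45}\sqrt{\ln N}$.
\end{theorem}

Thus the conclusion of Towsner's theorem holds as soon as
$N\ge e^{2000B^2}$. This contains his theorem: the case $B<1$ is trivial,
and for $B\ge1$ it suffices to note that $F_\omega(n)\ge F_2(n)=n2^n$ for
$n\ge2$.

The proof has one lemma, on truncation in $\ell_1$. Given a basis, the
lemma produces vectors of length $O(B)$ in a Hilbert space whose inner
products approximate the $N\times N$ triangular matrix of ones. Hilbert's
inequality says that this needs vectors of length at least
$c\sqrt{\log N}$. There are no ultraproducts, no weak compactness, no
metastability and no structure theory. Section~\ref{sec:proof} contains
the whole argument, including a proof of Hilbert's inequality.

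Section~\ref{sec:upper}, which is not needed for Theorem~\ref{main},
shows that the exponent $1/2$ cannot be improved.

\begin{theorem}\label{upper}
With $L=\lfloor\log_2N\rfloor+1$, we have
$\ub(J_N)\le2\sqrt{L(1+\ln L)}$.
\end{theorem}

Together, the two theorems give $\ub(J_N)=(\log N)^{1/2+o(1)}$.

\subsection*{Sources of the ideas}
As in the classical proof and in \cite{T1}, we pair the summing vectors
with the coordinate functionals and view both in weighted $L_1$ spaces.
Lemma~\ref{trunc} is a finite analogue of the Dunford--Pettis fact that
weakly compact sets in $L_1$ are almost order bounded. Its halving step is
standard dyadic chaining. Passing from a lattice to a Hilbert space is in
the spirit of the factorization theorems of Krivine and Reisner (see
\cite{Reisner}), which we do not use. Testing the triangular matrix
against the Hilbert matrix is a classical device; see Kwapie\'n and
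Pe{\l}czy\'nski \cite{KP}. For the approximate version needed here, the
sharp asymptotics are in \cite{FSSS}.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Call a sequence $h_1,\dots,h_N$ in a seminormed space \emph{$B$-tame} if
$\|h_n\|\le B$ for all $n$ and
\[
\Bigl\|\sum_{j=1}^m\eps_j(h_{b_j}-h_{a_j})\Bigr\|\le B\sqrt{2m}
\]
for all $m$, all $a_1<b_1<\dots<a_m<b_m$ and all signs $\eps_j$.

Put $d_n=e_1+\dots+e_n$. \emph{Both $(d_n)$ in $J$ and $(e_n^*)$ in $J^*$
are $1$-tame.} Clearly $\|d_n\|=\|e_n^*\|=1$. The vector
$\sum_j\eps_j(d_{b_j}-d_{a_j})$ is a signed sum of the indicators of $m$
disjoint intervals. Along any tour, the absolute values of its increments
are at most $2$ and add up to at most $2m$, so its norm is at most
$\sqrt{2m}$. For the functionals, the Cauchy--Schwarz inequality gives
$|\sum_j\eps_j(x_{b_j}-x_{a_j})|\le\sqrt{2m}\,\|x\|$.

For real functions $h$ and $w\ge0$ on a finite set $\Omega$, write
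$\|h\|_w=\sum_{i\in\Omega}|h(i)|w(i)$. Also write $t_+=\max(t,0)$.

\begin{lemma}\label{trunc}
If $h_1,\dots,h_N$ is $B$-tame for $\|\cdot\|_w$, then there is a function
$u\ge0$ on $\Omega$ such that
\[
\|u\|_w\le288B^2
\qquad\text{and}\qquad
\|(|h_n|-u)_+\|_w\le\tfrac18\quad\text{for all }n.
\]
\end{lemma}

\begin{proof}
For $A\subseteq\{1,\dots,N\}$ let $u_A=\max_{n\in A}|h_n|$, with
$u_\emptyset=0$. We first show, by induction on $k=|A|$, that
\begin{equation}\label{max}
\|u_A\|_w\le6B\sqrt{|A|}.
\end{equation}
This is clear for $k\le1$. For $k\ge2$, put $m=\lfloor k/2\rfloor$ and let
$a_1<b_1<\dots<a_m<b_m$ be the first $2m$ elements of $A$. The set
$A'=A\setminus\{b_1,\dots,b_m\}$ has at most $2k/3$ elements. For real
$t_j$ and independent uniform signs $\eps_j$, we have
$|t_l|=|\E(\eps_l\sum_j\eps_jt_j)|\le\E|\sum_j\eps_jt_j|$. Hence,
pointwise,
\[
u_A\le u_{A'}+\max_j|h_{b_j}-h_{a_j}|
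\le u_{A'}+\E\Bigl|\sum_j\eps_j(h_{b_j}-h_{a_j})\Bigr|.
\]
So $\|u_A\|_w\le6B\sqrt{2k/3}+B\sqrt k\le6B\sqrt k$, which proves
\eqref{max}.

Now choose $A$ to maximize $\|u_A\|_w-|A|/8$, and put $u=u_A$. Comparing
$A$ with $A\cup\{n\}$ gives
\[
\|(|h_n|-u)_+\|_w=\|u_{A\cup\{n\}}\|_w-\|u_A\|_w\le\tfrac18 .
\]
Comparing $A$ with $\emptyset$ gives $|A|\le8\|u\|_w$. By \eqref{max},
$\|u\|_w^2\le36B^2|A|\le288B^2\|u\|_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\omega_i)_{i\in\Omega}$ be the basis and $(\gamma_i)$ its
coefficient functionals. For $x\in J_N$ and $y\in J^*$, a suitable choice
of signs gives
\begin{equation}\label{unc}
\sum_i|\gamma_i(x)|\,|y(\omega_i)|
=y\Bigl(\sum_i\eps_i\gamma_i(x)\omega_i\Bigr)\le B\|x\|\,\|y\|.
\end{equation}
For $1\le n,p\le N$, define functions on $\Omega$ by
$f_n(i)=\gamma_i(d_n)$ and $g_p(i)=e_p^*(\omega_i)$. Then
\begin{equation}\label{tri}
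\sum_if_n(i)g_p(i)=e_p^*(d_n)=\one_{\{p\le n\}}.
\end{equation}

\emph{Step 1: truncation.}
By \eqref{unc} with $y=e_p^*$, the sequence $(f_n)_n$ is $B$-tame for the
weight $|g_p|$. By \eqref{unc} with $x=d_n$, the sequence $(g_p)_p$ is
$B$-tame for the weight $|f_n|$. Lemma~\ref{trunc} therefore gives
functions $u_p,v_n\ge0$ such that, for all $n$ and $p$,
\begin{align}
\sum_\Omega u_p|g_p|&\le288B^2,
&\sum_\Omega|f_n|v_n&\le288B^2,\label{size}\\
\sum_\Omega(|f_n|-u_p)_+|g_p|&\le\tfrac18,
&\sum_\Omega|f_n|(|g_p|-v_n)_+&\le\tfrac18.\label{err}
\end{align}

\emph{Step 2: rectangles.}
In $L_2(\Omega\times\R^2)$, with counting measure times area, define
\begin{align*}
\xi_n(i,\cdot)&=\sgn f_n(i)\;\one_{[0,|f_n(i)|]\times[0,v_n(i)]},\\
\eta_p(i,\cdot)&=\sgn g_p(i)\;\one_{[0,u_p(i)]\times[0,|g_p(i)|]}.
\end{align*}
By \eqref{size}, $\|\xi_n\|_2^2$ and $\|\eta_p\|_2^2$ are at most
$288B^2$. Intersecting the rectangles, we find
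\[
\langle\xi_n,\eta_p\rangle
=\sum_\Omega\sgn(f_ng_p)\,\min(|f_n|,u_p)\,\min(|g_p|,v_n).
\]
For $a,b,u,v\ge0$ we have
\[
0\le ab-\min(a,u)\min(b,v)\le(a-u)_+b+a(b-v)_+ .
\]
So \eqref{tri} and \eqref{err} give
\begin{equation}\label{approx}
\bigl|\langle\xi_n,\eta_p\rangle-\one_{\{p\le n\}}\bigr|\le\tfrac14
\qquad\text{for all }n,p.
\end{equation}

\emph{Step 3: Hilbert's inequality.}
For real numbers $s_1,\dots,s_N,t_1,\dots,t_N$,
\[
\sum_{n\ne p}\frac{s_nt_p}{n-p}\le\frac\pi2\sum_n(s_n^2+t_n^2).
\]
We recall Toeplitz's proof. Put $S(\theta)=\sum s_ne^{\mathrm in\theta}$
and $T(\theta)=\sum t_pe^{\mathrm ip\theta}$. Since
$\frac1{2\pi}\int_0^{2\pi}(\pi-\theta)\sin k\theta\,d\theta=1/k$ for
integers $k\ne0$, the left side equals
$\frac1{2\pi}\int_0^{2\pi}(\pi-\theta)\operatorname{Im}(S\overline T)\,d\theta$.
The integrand is at most $\frac\pi2(|S|^2+|T|^2)$, and Parseval's identity
gives the inequality.

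Apply it pointwise to the functions $\xi_n,\eta_p$ and integrate. Using
\eqref{approx}, we get
\[
288\pi B^2N
\ge\sum_{p<n}
\frac{\langle\xi_n,\eta_p\rangle-\langle\xi_p,\eta_n\rangle}{n-p}
\ge\frac12\sum_{k=1}^N\frac{N-k}{k}
\ge\frac N2(\ln N-1).
\]
Since $B\ge1$, it follows that $\ln N\le1+576\pi B^2<2000B^2$.
\end{proof}

\begin{remark}
The proof used only \eqref{unc}, \eqref{tri} and $B\ge1$. Suppose that the
inclusion $J_N\to J$ factors as $\beta\alpha$ through a finite-dimensional
space with a $1$-unconditional basis $(b_i)$. Then these three facts hold
with $\omega_i=\beta b_i$, $\gamma_i=b_i^*\circ\alpha$ and
$B=\|\alpha\|\|\beta\|$. Hence
$\|\alpha\|\|\beta\|\ge\frac1{45}\sqrt{\ln N}$. So the same proof shows,
with the same rate, that $J$ fails local unconditional structure in the
sense of Gordon and Lewis \cite{GL}.
\end{remark}

\section{Near-optimality: proof of Theorem \ref{upper}}\label{sec:upper}

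We use the intervals of Fenwick's binary indexed tree \cite{Fenwick}. All
intervals are sets of positive integers. A \emph{dyadic} interval is one
of the form $(a2^s,(a+1)2^s]$ with integers $a,s\ge0$. Two dyadic
intervals are nested or disjoint. For $1\le n\le N$, let $\lambda_n$ be
the largest power of $2$ dividing $n$, and put
\[
P_n=(n-\lambda_n,n],\qquad Q_n=(n,n+\lambda_n],\qquad I_n=P_n\cup Q_n .
\]
The $I_n$ are distinct dyadic intervals, with left halves $P_n$ and right
halves $Q_n$. They have only $L$ different lengths, so each point lies in
at most $L$ of them. Define
\[
\omega_n=\one_{P_n}\in J_N,\qquad\gamma_n(x)=x_n-x_{n+\lambda_n}.
\]
Clearly $\gamma_n(\omega_n)=1$. Let $k\ne n$. If $P_k$ contains $I_n$ or
is disjoint from it, then $\gamma_n(\omega_k)=0$. Otherwise $I_k$ lies in
$P_n$ or in $Q_n$. Its left half $P_k$ then contains neither $n$ nor
$n+\lambda_n$, and again $\gamma_n(\omega_k)=0$. So $(\omega_n)_{n\le N}$
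is a basis of $J_N$ with coefficient functionals $\gamma_n$.

Call $A\subseteq\{1,\dots,N\}$ a \emph{chain} if the intervals $P_n$,
$n\in A$, have a common point. The empty set is allowed. We claim that,
for pairwise disjoint chains $A_j$ and $x\in J_N$,
\begin{equation}\label{chains}
\sum_j\Bigl(\sum_{n\in A_j}|\gamma_n(x)|\Bigr)^2
\le2L(1+\ln L)\|x\|^2 .
\end{equation}

The intervals $I_n$, $n\in A_j$, are nested. For $n\in A_j$ let
$r(n)=\#\{k\in A_j:I_k\supseteq I_n\}$. On $A_j$ these ranks are
$1,\dots,|A_j|$, and $|A_j|\le L$. By Cauchy--Schwarz, the left side of
\eqref{chains} is at most
\[
(1+\ln L)\sum_j\sum_{n\in A_j}r(n)\gamma_n(x)^2 .
\]

Form a list containing $r(n)$ copies of $Q_n$ for each
$n\in\bigcup_jA_j$. This list covers each point $t$ at most $L$ times. To
see this, note that if $n,k\in A_j$ and $I_n\subsetneq I_k$, then $I_n$
meets $P_k$ and hence lies in $P_k$. So the $Q_n$, $n\in A_j$, are
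disjoint. If one of them contains $t$, then its multiplicity $r(n)$ is at
most $\#\{k\in A_j:t\in I_k\}$. Since the $A_j$ are disjoint, these
numbers add up to at most $L$.

By repeatedly removing one copy of each maximal interval, we split the
list into at most $L$ families of disjoint intervals. On each family,
$\sum\gamma_n(x)^2\le2\|x\|^2$ by the definition of the norm. Thus
$\sum_j\sum_{n\in A_j}r(n)\gamma_n(x)^2\le2L\|x\|^2$, which proves
\eqref{chains}.

Finally, let $z=\sum_n\eps_n\gamma_n(x)\omega_n$ and fix a tour $(p_j)$.
Let $A_j$ be the set of $n$ for which the step from $p_j$ to $p_{j+1}$
leaves $P_n$, and $A_j'$ the set of $n$ for which it enters $P_n$. Each of
$(A_j)$ and $(A_j')$ is a family of pairwise disjoint chains, and
\[
|z_{p_j}-z_{p_{j+1}}|
\le\sum_{n\in A_j}|\gamma_n(x)|+\sum_{n\in A_j'}|\gamma_n(x)| .
\]
By \eqref{chains} and $(a+b)^2\le2a^2+2b^2$,
\[
\sum_j(z_{p_j}-z_{p_{j+1}})^2\le8L(1+\ln L)\|x\|^2 .
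\]
Hence $\|z\|\le2\sqrt{L(1+\ln L)}\,\|x\|$. \qed

\medskip
I do not know whether $\ub(J_N)=O(\sqrt{\log N})$.

\begin{thebibliography}{99}

\bibitem{Fenwick}
P.~M. Fenwick, \emph{A new data structure for cumulative frequency
tables}, Software: Practice and Experience \textbf{24} (1994), 327--336.

\bibitem{FG}
H.~Fetter and B.~Gamboa de Buen, \emph{The James Forest}, London Math.
Soc. Lecture Note Ser. 236, Cambridge University Press, 1997.

\bibitem{FJT}
T.~Figiel, W.~B. Johnson and L.~Tzafriri, \emph{On Banach lattices and
spaces having local unconditional structure, with applications to Lorentz
function spaces}, J. Approx. Theory \textbf{13} (1975), 395--412.

\bibitem{FSSS}
J.~Forster, N.~Schmitt, H.~U. Simon and T.~Suttorp, \emph{Estimating the
optimal margins of embeddings in Euclidean half spaces}, Machine Learning
\textbf{51} (2003), 263--281.

\bibitem{GL}
Y.~Gordon and D.~R. Lewis, \emph{Absolutely summing operators and local
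unconditional structures}, Acta Math. \textbf{133} (1974), 27--48.

\bibitem{James}
R.~C. James, \emph{A non-reflexive Banach space isometric with its second
conjugate space}, Proc. Nat. Acad. Sci. U.S.A. \textbf{37} (1951),
174--177.

\bibitem{Johnson}
W.~B. Johnson, answer to \emph{How helpful is non-standard analysis?},
MathOverflow, 2010, \texttt{mathoverflow.net/q/16329} (as cited in
\cite{T1}).

\bibitem{KP}
S.~Kwapie\'n and A.~Pe{\l}czy\'nski, \emph{The main triangle projection in
matrix spaces and its applications}, Studia Math. \textbf{34} (1970),
43--68.

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces II:
Function Spaces}, Springer, 1979.

\bibitem{Reisner}
S.~Reisner, \emph{Operators which factor through convex Banach lattices},
Canad. J. Math. \textbf{32} (1980), 1482--1500.

\bibitem{T1}
H.~Towsner, \emph{An inverse Ackermannian lower bound on the local
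unconditionality constant of the James space}, arXiv:1503.04745 (2015).

\bibitem{T2}
H.~Towsner, \emph{Towards an effective theory of absolutely continuous
measures}, arXiv:1503.04743 (2015).

\end{thebibliography}

\end{document}
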